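# Exact solution of the Wishart planted ensemble: Free energy, tricritical point, and metastability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wishart planted ensemble is a family of pairwise Ising models whose ground state is fixed in advance by $M\approx\alpha N$ random linear equations. Its thermodynamics has so far rested on nonrigorous mean-field calculations. We solve the model rigorously for every $\alpha>0$ and every temperature $T>0$. The quenched and annealed total free energies differ by a bounded amount, and we find the limit law of the difference. The transition was reported to be of first order for all finite $\alpha$. We show that it is of first order exactly when $\alpha<3$, and that $(\alpha,T)=(3,2)$ is a tricritical point. We also prove that an extensive free-energy barrier surrounds the configurations uncorrelated with the planted solution when $T>\alpha-1$, and at every positive temperature when $\alpha<\alpha_*\approx1.14$. This establishes the predicted metastability for $\alpha<1$ and extends it into a region where an instability was predicted.

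## I. Introduction

Optimization problems with planted solutions let one test a heuristic against a known answer. They are most informative when their energy landscape is also understood. Hamze, Raymond, Pattison, Biswas, and Katzgraber [1] designed the Wishart planted ensemble (WPE) with both aims in mind. It has since been included in a benchmark suite [2], and a soft-spin version has been studied with the replica method [3].

The analysis in Ref. [1] uses the Thouless-Anderson-Palmer (TAP) equations, an annealed average, and a replica-symmetric ansatz, supported by simulations at $\alpha\le1$. It makes three thermodynamic predictions. The first is a one-dimensional formula for the free energy, which the authors caution may be only a bound. The second is a first-order transition at every finite $\alpha$. The third is that the paramagnetic state is locally stable at all temperatures if $\alpha<1$, and otherwise loses stability at $T=\alpha-1$.

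The caution is natural. At zero overlap with the planted solution the WPE behaves like the anti-Hopfield model [4], for which the annealed approximation fails at low temperature.

We prove that the formula is nevertheless exact everywhere, and we refine it to the order-one term in $\log Z$. The reason is an entropy inequality, which shows that the second moment method succeeds at whichever magnetization dominates the first moment. We then show that the second prediction is false for $\alpha\ge3$. Finally, we prove the stability half of the third prediction and show that metastability persists at all temperatures beyond $\alpha=1$. This last argument assumes no form of replica symmetry.

Section II defines the model. Section III treats the free energy, the order of the transition, and the fluctuations. Section IV concerns metastability, and Sec. V discusses what remains open. The longer calculations are in the Appendix.

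## II. The Wishart planted ensemble

### A. Definition

Fix $t\in\{\pm1\}^N$ and let $G$ be an $M\times N$ matrix of independent standard Gaussians. For $s\in\{\pm1\}^N$ put $m(s)=s\cdot t/N$. Measured from its ground-state energy, the Hamiltonian of Ref. [1] is

$$H(s)=\frac{|G(s-m(s)t)|^2}{2(N-1)}.\tag{1}$$

Throughout, $N\to\infty$ with $M/N\to\alpha\in(0,\infty)$, and the inverse temperature $\beta_N$ tends to $\beta=1/T\in(0,\infty)$. We write

$$b=\frac{N\beta_N}{N-1},\qquad \gamma=\frac{\beta}{1+\beta}=\frac1{1+T}.$$

Positive constants $c,C$ may depend on $\alpha$ and $\beta$ and may change from line to line. Estimates are meant for large $N$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

### B. Annealed quantities

For an attainable value of $m$, let $\Omega_m=\{s:m(s)=m\}$ and

$$Z_m=\sum_{s\in\Omega_m}e^{-\beta_NH(s)},\quad Z=\sum_mZ_m,\quad X_m=\frac{Z_m}{\mathbb EZ_m},\quad \nu(m)=\frac{\mathbb EZ_m}{\mathbb EZ}.$$

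If $s\in\Omega_m$ and $|m|<1$, then $\sigma(s)=(s-mt)/\sqrt{N(1-m^2)}$ is a unit vector and

$$\beta_NH(s)=\frac\tau2|G\sigma(s)|^2,\qquad \tau=b(1-m^2).\tag{2}$$

Hence $\mathbb EZ_m=|\Omega_m|(1+\tau)^{-M/2}$, which also holds at $m=\pm1$. Let $h(m)$ be the entropy of a $\pm1$ variable with mean $m$, and define

$$\Phi(m)=h(m)-\frac\alpha2\log[1+\beta(1-m^2)],\qquad \theta(m)=\frac{\beta(1-m^2)}{1+\beta(1-m^2)}.\tag{3}$$

The function $-T\Phi$ is the one-dimensional free energy of Ref. [1]. By Stirling's formula, $N^{-1}\log\mathbb EZ\to\phi:=\max\Phi$, and $\nu$ concentrates near the maximizers of $\Phi$. These form a finite subset of $(-1,1)$, because $\Phi$ is even, is analytic on $(-1,1)$, and has slope $-\infty$ at $m=1$.

## III. Thermodynamic properties

Rigorous results exist for several neighboring models. Bhattacharya and Sen [5] and Fan and Wu [6] treated orthogonally invariant couplings at high temperature. Recent preprints treat such couplings and the Ising perceptron at all temperatures by variational formulas [7], and another treats the Hopfield model [8]. None of these models has a planted Boolean null vector. For the Sherrington-Kirkpatrick model with a planted ferromagnetic term, the solution involves the Parisi order parameter [9]. As we now show, the equilibrium free energy of the WPE never requires one.

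### A. Free energy

**Theorem 1.** *For every $\alpha,\beta>0$ there are $c,C>0$ such that, for large $N$ and all $u\ge0$,*

$$\mathbb P\big(|\log Z-\log\mathbb EZ|>u\big)\le Ce^{-cu}.$$

*In particular, $\mathbb E\log Z=\log\mathbb EZ+O(1)$, and $N^{-1}\log Z\to\phi$ almost surely and in $L^1$.*

Consider two $\pm1$ variables $\varsigma,\varsigma'$ with means $m,m'\in(-1,1)$, correlation coefficient $\rho$, and mutual information $I$. Expanding about the product law gives

$$I=\tfrac12\rho^2+O(|\rho|^3),\tag{4}$$

uniformly for $m,m'$ in compact subsets of $(-1,1)$. Call a finite set $\mathcal M\subset(-1,1)$ *admissible* if, for all such pairs with $m,m'\in\mathcal M$ and $\rho\neq0$,

$$\alpha\theta(m)\theta(m')<1,\qquad I+\frac\alpha2\log[1-\theta(m)\theta(m')\rho^2]>0.\tag{5}$$

The following lemma is the central observation.

**Lemma 1.** *The set of maximizers of $\Phi$ is admissible, and $\alpha\theta\le1$ on it.*

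*Proof.* Let $\mu=\mathbb E[\varsigma'\mid\varsigma]$. Since $\varsigma$ takes two values, $\mu$ is an affine function of it, so $\mathbb E(1-\mu^2)=(1-m'^2)(1-\rho^2)$. The inequality $\Phi(\mu)\le\phi$ and the concavity of the logarithm give

$$\mathbb Eh(\mu)\le\phi+\frac\alpha2\log[1+\beta(1-m'^2)(1-\rho^2)].$$

If $m'$ is a maximizer, then $h(m')=\phi+\frac\alpha2\log[1+\beta(1-m'^2)]$. Subtracting,

$$I=h(m')-\mathbb Eh(\mu)\ge-\frac\alpha2\log[1-\theta(m')\rho^2].\tag{6}$$

Letting $\rho\to0$ and using Eq. (4) yields $\alpha\theta(m')\le1$. Both parts of Eq. (5) now follow from $0<\theta<1$. ∎

Appendix A turns admissibility into moment estimates.

**Lemma 2.** *An admissible set has a neighborhood $U$ such that, uniformly over attainable $m,m'\in U$,*

$$\mathbb EX_mX_{m'}=[1-\alpha\theta(m)\theta(m')]^{-1/2}+o(1),\qquad \mathbb EX_m^{-c}\le C.\tag{7}$$

*Proof of Theorem 1.* Apply Lemma 2 to the maximizers of $\Phi$. Then $\nu(U)\to1$ and

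$$\frac Z{\mathbb EZ}\ge\nu(U)\sum_{m\in U}\frac{\nu(m)}{\nu(U)}X_m.$$

Convexity of $x^{-c}$ gives $\mathbb E(Z/\mathbb EZ)^{-c}\le C$. Markov's inequality, applied to this moment and to the first moment, bounds the two tails. The almost sure limit follows from the Borel-Cantelli lemma. ∎

Theorem 1 and Markov's inequality imply that the Gibbs law of $m(s)$ concentrates near the maximizers of $\Phi$. When these are $\pm m_*$, possibly with $m_*=0$, convexity in $\beta$ shows that the energy per spin converges to

$$e=-\partial_\beta\phi=\tfrac12\alpha T\,\theta(m_*).\tag{8}$$

### B. Order of the phase transition

**Theorem 2.** *For each $\alpha>0$ there is $T_c>0$ such that $\Phi$ is maximized only at $0$ for $T>T_c$, and only at one pair $\pm m_*\ne0$ for $T<T_c$.*

*(a) If $\alpha<3$, then $T_c>\alpha-1$ and the transition is of first order. At $T_c$ the maximizers are $0$ and a pair $\pm m_c\neq0$. The latent heat is $\frac12\alpha T_c[\theta(0)-\theta(m_c)]>0$.*

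*(b) If $\alpha\ge3$, then $T_c=\alpha-1$, the only maximizer at $T_c$ is $0$, and the magnetization and energy are continuous. As $T\uparrow T_c$,*

$$m_*^2\sim\frac{3(T_c-T)}{\alpha-3}\quad(\alpha>3),\qquad m_*^4\sim\frac{15}4(T_c-T)\quad(\alpha=3).$$

*Proof.* Expanding Eq. (3),

$$\Phi(m)-\Phi(0)=\sum_{k\ge1}\frac{a_k}{2k}m^{2k},\qquad a_k=\alpha\gamma^k-\frac1{2k-1}.\tag{9}$$

The sequence $(2k-1)\gamma^k$ is log-concave, so $(a_k)$ changes sign at most twice. By Descartes' rule of signs for power series [10], $\Phi'$ has at most two zeros in $(0,1)$. Thus $\Phi$ has at most one local maximum there.

For $m\ne0$, Eq. (9) is strictly increasing in $\gamma$. All $a_k$ are negative for small $\gamma$, while $\Phi(1)-\Phi(0)\to\infty$ as $\gamma\to1$. Let $\gamma_c=1/(1+T_c)$ be the largest $\gamma$ at which $0$ is a maximizer. This proves the first assertion.

(a) We claim that $\alpha\gamma_c<1$. This is immediate for $\alpha\le1$. For $1<\alpha<3$ and $\gamma=1/\alpha$ we have $a_1=0$ and $a_2=1/\alpha-1/3>0$, so $0$ is not a maximizer, and the claim follows.

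Consequently there is $\delta>0$ such that $\Phi(m)<\Phi(0)$ for $0<|m|\le\delta$ and all $\gamma$ near $\gamma_c$. Hence $m_*\geq\delta$ as $\gamma\downarrow\gamma_c$. Every limit point of $m_*$ is a maximizer at $\gamma_c$, so $m_*$ converges to the unique positive one, $m_c$. Equation (8) gives the latent heat.

(b) If $\gamma\le1/\alpha$, then $\alpha\gamma^k\le3^{1-k}\le1/(2k-1)$, and the last inequality is strict for $k\ge3$. So $0$ is the only maximizer. If $\gamma>1/\alpha$, then $a_1>0$. Therefore $\gamma_c=1/\alpha$, and $m_*\to0$ as $\gamma\downarrow\gamma_c$.

Stationarity reads $a_1+a_2m_*^2+a_3m_*^4=O(m_*^6)$, where $a_1\sim(T_c-T)/\alpha$. For $\alpha>3$ we have $a_2\to-(\alpha-3)/(3\alpha)$. For $\alpha=3$ we have $a_2=O(a_1)$ and $a_3\to-4/45$. The stated asymptotics follow. ∎

Thus the jump at $\alpha=5$, described in Ref. [1] as too small to see, is exactly zero. The simulations of that paper all lie in the first-order range.

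### C. Sample-to-sample fluctuations

Let $m_1,\dots,m_r$ be the nonnegative maximizers of $\Phi$. By Theorem 2, $r=2$ on the first-order line and $r=1$ elsewhere. Let $j(m)$ index a maximizer nearest to $|m|$, and set

$$\theta_j=\theta(m_j),\qquad K_{jk}=-\tfrac12\log(1-\alpha\theta_j\theta_k).$$

**Theorem 3.** *For every $\alpha,\beta>0$ there are positive random variables $Y_1,\dots,Y_r$, depending only on the spectrum of $G^TG$, such that*

$$\mathbb E\sum_m\Big|\frac{Z_m}{\mathbb EZ}-\nu(m)Y_{j(m)}\Big|\to0.\tag{10}$$

*The vector $(\log Y_j)$ converges in law to a Gaussian vector with means $-K_{jj}/2$ and covariance $K$.*

The proof is in Appendix B. Off the first-order line, the theorem says that $\log(Z/\mathbb EZ)$ is asymptotically Gaussian. Its moments converge by Theorem 1, so

$$\mathbb E\log Z-\log\mathbb EZ\to\tfrac14\log(1-\alpha\theta_1^2),\qquad \operatorname{Var}\log Z\to-\tfrac12\log(1-\alpha\theta_1^2).$$

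Fluctuations of this kind are familiar from the high-temperature Sherrington-Kirkpatrick model [11]. Here they persist throughout the ordered phase and on the critical line.

When $r=1$, Eq. (10) also shows that the total variation distance between the Gibbs law of $m$ and $\nu$ tends to zero in probability. Take $M=\alpha N+O(1)$ and $1/\beta_N=\alpha-1$, and apply Stirling's formula and Eq. (9) to $\nu$. For $\alpha>3$, the limit density of $N^{1/4}m$ is proportional to $\exp[-(\alpha-3)x^4/(12\alpha)]$. At the tricritical point, the limit density of $N^{1/6}m$ is proportional to $\exp(-2x^6/135)$.

On the first-order line the relative weight of the two phases remains random. Its logarithm differs from the annealed value by an asymptotically Gaussian variable with variance

$$K_{11}+K_{22}-2K_{12}=\sum_{k\ge1}\frac{\alpha^k(\theta_1^k-\theta_2^k)^2}{2k}>0.$$

## IV. Stability of the paramagnetic state

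Reference [1] attributes the difficulty of the WPE to trapping among configurations uncorrelated with $t$. Their total weight is

$$Z_{\rm par}=\sum_{|m|\le N^{-1/3}}Z_m.$$

Below $T_c$ this weight is negligible in equilibrium, so Theorem 1 does not tell us whether a barrier surrounds it.

Let $\alpha_*>1$ be the solution of

$$\alpha\log\frac\alpha{\alpha-1}=1+2\log2.\tag{11}$$

The left side decreases from $\infty$ to $1$, and substitution gives $1.14<\alpha_*<1.15$.

**Theorem 4.** *(a) Suppose that $T>\alpha-1$ or that $\alpha<\alpha_*$. There are $m_0,c>0$ such that, for every $\delta>0$, with probability tending to one,*

$$Z_m\le Z_{\rm par}\,e^{-N(cm^2-\delta)}\qquad\text{for all attainable }|m|\le m_0.\tag{12}$$

*(b) If $\gamma^2<\gamma_c=1/(1+T_c)$, then $N^{-1}\log Z_m-\Phi(m)\to0$ in probability, uniformly near $m=0$. In particular, for $\alpha\ge3/2$ the conclusion of (a) fails when $T$ is slightly below $\alpha-1$.*

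The proof is in Appendix C. For $1<\alpha<\alpha_*$ and $T<\alpha-1$, the function $\Phi$ has a strict local minimum at zero, so the TAP calculation predicts a downhill route toward the planted solution. Theorem 4 shows that the true constrained free energy initially goes uphill. The annealed formula is therefore wrong near $m=0$ in this region, although it is exact for the full system.

The barrier has a dynamical consequence. Take a single-spin-flip chain that is reversible for the Gibbs measure, and start it from that measure conditioned on $|m|\le N^{-1/3}$. Let $\bar m$ be the largest attainable magnetization not exceeding $m_0$.

Until it reaches $|m|=\bar m$, the chain agrees with the one that rejects all moves out of $\{|m|\le\bar m\}$. The latter preserves the Gibbs weights on this set, so its law is bounded by $e^{-\beta_NH}/Z_{\rm par}$ at every time. Under the hypothesis of Theorem 4(a), and with high probability over the instance, the chance of reaching $|m|=\bar m$ within $n$ steps is therefore at most

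$$2nZ_{\bar m}/Z_{\rm par}\le ne^{-cN}.$$

## V. Discussion

The equilibrium free energy of the WPE is now known at every $\alpha$ and $T$, up to an error that vanishes in the total free energy. There is a single transition, of first order for $\alpha<3$ and continuous for $\alpha\ge3$. The paramagnetic trap exists wherever it was predicted, and also in a region where it was predicted to disappear.

Several questions remain. We do not claim that $\alpha_*$ is optimal, and we have not fully determined the limit of metastability for $\alpha_*\le\alpha<3/2$. The constants in Theorem 4 depend on the temperature. The escape bound concerns a start in restricted equilibrium and does not cover a quench from a uniformly random configuration. It also does not constrain general algorithms; for $\alpha>1$, linear algebra recovers $t$. Finally, we have treated only the Gaussian ensemble at infinite precision.

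## VI. Appendix

### A. Moments at fixed magnetization

We prove Lemma 2.

#### 1. Second moment

Let $s\in\Omega_m$ and $s'\in\Omega_{m'}$ be independent and uniform, and put $\rho=\sigma(s)\cdot\sigma(s')$. This is the correlation coefficient of the empirical law of the pairs $(t_is_i,t_is_i')$. Let $I$ be the mutual information of that law, and let $P(\rho)$ be the probability of the value $\rho$.

Write $\hat\theta=\tau/(1+\tau)$ and $\hat\theta'=\tau'/(1+\tau')$. A two-dimensional Gaussian integral for each row of $G$ gives

$$\mathbb EX_mX_{m'}=\sum_\rho P(\rho)\,(1-\hat\theta\hat\theta'\rho^2)^{-M/2}.\tag{13}$$

The unconstrained version of this sum appears in the work of Perry, Wein, Bandeira, and Moitra on spiked Wishart matrices [12], where the aspect ratio $3$ also occurs.

The law $P$ is hypergeometric, on a lattice of spacing $\ell=4/[N\sqrt{(1-m^2)(1-m'^2)}]$. The entropy bounds on binomial coefficients give $P(\rho)\le(N+1)e^{-NI}$ for all $\rho$. For small $|\rho|$, Stirling's formula gives

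$$P(\rho)=\ell\sqrt{\frac N{2\pi}}\,[1+O(|\rho|+N^{-1})]\,e^{-NI}.$$

Set $\Xi=I+\frac M{2N}\log(1-\hat\theta\hat\theta'\rho^2)$. By Eq. (4) and the first part of Eq. (5), there are $\delta>0$ and a neighborhood $U$ of $\mathcal M$ such that

$$\Xi=\tfrac12\big(1-\tfrac MN\hat\theta\hat\theta'\big)\rho^2+O(|\rho|^3)\ge c\rho^2\qquad(m,m'\in U,\ |\rho|\le\delta).$$

The joint laws with means in $\mathcal M$ and $|\rho|\ge\delta$ form a compact set. By the second part of Eq. (5) and continuity, we can shrink $U$ so that $\Xi\ge c$ whenever $m,m'\in U$ and $|\rho|\ge\delta$.

The terms of Eq. (13) with $|\rho|\ge\delta$ are therefore exponentially small. The others form a Riemann sum in $x=\sqrt N\rho$, dominated by $Ce^{-cx^2}$. Uniformly in $m,m'\in U$, the sum equals

$$\int\frac{dx}{\sqrt{2\pi}}\,e^{-[1-\alpha\theta(m)\theta(m')]x^2/2}+o(1).$$

This is the first part of Eq. (7). Inserting a factor $N\rho^2$ gives in the same way

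$$\mathbb E\big[X_m^2\,N\langle\rho^2\rangle_m\big]\le C,\tag{14}$$

where $\langle\cdot\rangle_m$ averages over independent replicas from the Gibbs measure on $\Omega_m$.

#### 2. Negative moment

We adapt an argument of Talagrand for the Sherrington-Kirkpatrick model [13]. The Paley-Zygmund inequality gives $\mathbb P(X_m\ge1/2)\ge c$. By Eq. (14), for a large constant $L$ the event

$$\mathcal A=\{X_m\ge1/2,\quad N\langle\rho^2\rangle_m\le L,\quad \|G\|\le L\sqrt N\}$$

still has probability bounded below.

Let $G\in\mathcal A$ and $B=\langle\sigma\sigma^T\rangle_m$. Then $\|B\|\le1$ and $\|B\|_F^2=\langle\rho^2\rangle_m$, so $\|GB\|_F\le L^{3/2}$. For any matrix $\Delta$, Eq. (2) and Jensen's inequality give

$$\log X_m(G+\Delta)\ge\log X_m(G)-\tau\operatorname{Tr}(GB\Delta^T)-\frac\tau2\operatorname{Tr}(\Delta B\Delta^T)\ge-C(1+\|\Delta\|_F^2).$$

Hence $-\log X_m\le C(1+d^2)$ everywhere, where $d$ is the Frobenius distance to $\mathcal A$. The Gaussian inequality $\mathbb Ee^{d^2/4}\le1/\mathbb P(\mathcal A)$ of Maurey [14] gives $\mathbb EX_m^{-c}\le C$ for small $c$. ∎

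### B. Limit law of the partition function

We prove Theorem 3. Conditioning on the spectrum follows Ref. [5]. The reduction of a spherical integral to a linear eigenvalue statistic is known from Refs. [15,16]; we derive the version needed here.

#### 1. Reduction to the spectrum

Choose attainable values $\hat m_j\to m_j$, and let $Y_j$ be the conditional expectation of $X_{\hat m_j}$ given the eigenvalues $\lambda_1,\dots,\lambda_N$ of $G^TG/N$. We drop the index $j$ where possible. By rotation invariance,

$$Y=(1+\tau)^{M/2}\int e^{-\tau|G\sigma|^2/2}\,d\sigma,$$

where $d\sigma$ is the uniform probability measure on the unit sphere of $\mathbb R^N$.

As in Eq. (13), $\mathbb EY^2=\mathbb E(1-\hat\theta^2\rho^2)^{-M/2}$, where $\rho$ is now the inner product of two independent uniform unit vectors. Since $\sqrt N\rho$ is asymptotically standard normal, Fatou's lemma gives $\liminf\mathbb EY^2\ge(1-\alpha\theta^2)^{-1/2}$. By Lemma 2,

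$$\mathbb E(X_{\hat m}-Y)^2=\mathbb EX_{\hat m}^2-\mathbb EY^2\to0.$$

Lemma 2 also gives $\mathbb E(X_m-X_{\hat m_j})^2\to0$ along any sequence with $|m|\to m_j$. Equation (10) follows, because $\nu$ concentrates near the maximizers and $\mathbb E|X_m-Y_j|\le2$ for all $m$.

#### 2. Evaluation of the spherical integral

We use the following central limit theorem [17,18]. Let $\mu_N$ be the Marchenko-Pastur law for $G^TG/N$ at ratio $M/N$. Consider functions $f$ analytic near the interval $[(\sqrt\alpha-1)^2\mathbf 1_{\alpha>1},(\sqrt\alpha+1)^2]$, any neighborhood of which contains the spectrum with high probability. The variables $\sum_if(\lambda_i)-N\int f\,d\mu_N$ converge jointly to Gaussians. The covariance for two functions $f,\tilde f$ is

$$\frac12\sum_{k\ge1}kf_k\tilde f_k,\qquad f(1+\alpha+2\sqrt\alpha\cos\omega)=f_0+\sum_{k\ge1}f_k\cos k\omega.\tag{15}$$

Reference [17] proves convergence of the centered Stieltjes transform on a contour. The functions may therefore depend on $N$, provided that they converge uniformly on a complex neighborhood of the interval.

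Put $z=1-(M/N)\hat\theta$ and $d_i=z+\tau\lambda_i$. By Lemma 1, $z\to1-\alpha\theta\ge0$. If this limit is zero, then $\alpha>1$ and the spectrum is bounded away from zero. In either case all $d_i$ lie in $[c,C]$ with high probability.

On that event, let $p$ be the density of $\sum_ig_i^2/d_i$ for independent standard Gaussians $g_i$, and let $p_0$ be the $\chi_N^2$ density. Polar coordinates give

$$Y=(1+\tau)^{M/2}e^{N(z-1)/2}\,\frac{p(N)}{p_0(N)}\prod_id_i^{-1/2}.\tag{16}$$

The number $w=\int(z+\tau\lambda)^{-1}d\mu_N$ solves the Marchenko-Pastur equation

$$zw+\frac MN\frac{\tau w}{1+\tau w}=1.$$

The roots are $1$ and, if $z\ne0$, $-1/(z\tau)$. Since $w$ is positive and bounded and $\lim z\ge0$, we have $w=1$ for large $N$. Thus $\sum_id_i^{-1}=N+O_{\mathbb P}(1)$. Also, $N^{-1}\sum_id_i^{-2}$ converges in probability to a constant $w_2>0$.

The characteristic function of $N^{-1/2}\sum_i(g_i^2-1)/d_i$ converges to $e^{-w_2\omega^2}$, and its modulus is at most $(1+c\omega^2/N)^{-N/4}$. Fourier inversion and dominated convergence give $p(N)/p_0(N)\to w_2^{-1/2}$ in probability. So Eq. (16) becomes

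$$\log Y=c_N-\tfrac12\sum_i\log(z+\tau\lambda_i)+o_{\mathbb P}(1),$$

with $c_N$ deterministic. At the limiting parameter values,

$$z+\tau(1+\alpha+2\sqrt\alpha\cos\omega)=(1+\tau)\,|1+\sqrt\alpha\,\theta e^{i\omega}|^2.$$

Since $\alpha\theta^2<1$, the function $-\frac12\log(z+\tau\lambda)$ has coefficients $f_k=(-\sqrt\alpha\,\theta)^k/k$. By Eq. (15), the vector $(\log Y_j)$ converges, after deterministic centering, to a centered Gaussian vector with covariance $K$.

Finally, $\mathbb EY_j=1$ and $\mathbb EY_j^2\le C$. These facts keep the centering constants bounded, and uniform integrability forces each of their limit points to equal $-K_{jj}/2$. ∎

### C. The free-energy barrier

We prove Theorem 4. In the identities below, $\alpha$ and $\beta$ stand for $M/N$ and $b$. Replacing them by their limits affects only $o(1)$ terms.

#### 1. Comparison with the unplanted model

For $\zeta\in\mathbb R^N$ define

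$$x=s-\zeta,\qquad y=\frac{Gx}{\sqrt N},\qquad \mathcal Z(\zeta)=\sum_se^{-\beta|y|^2/2},\qquad F(\zeta)=\mathbb E_G\log\mathcal Z(\zeta).$$

Dropping the constraint on the magnetization gives $Z_m\le\mathcal Z(mt)$.

By gauge symmetry, the disorder-averaged Gibbs measure of $\mathcal Z(0)$ is uniform. By Chebyshev's inequality, it gives mass at most $N^{-1/3}$ to $\{|m(s)|>N^{-1/3}\}$. On the complement, the exponents in $Z$ and $\mathcal Z(0)$ differ by at most $C\|G\|^2N^{-1/3}$. So with high probability

$$\log Z_{\rm par}\ge\log\mathcal Z(0)-CN^{2/3}.$$

The Gaussian Poincaré inequality gives $\operatorname{Var}\log\mathcal Z(mt)\le CN$. Moreover, $N^{-1}\log\mathcal Z(mt)$ is $C$-Lipschitz in $m\in[-1,1]$ when $\|G\|\le C\sqrt N$. Using a finite grid and the symmetry $m\to-m$, it suffices to prove, for each fixed $m\in[0,m_0]$, that

$$F(mt)-F(0)\le-cNm^2+o(N).\tag{17}$$

#### 2. Replacing the planted vector by a Gaussian vector

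Let $g$ be a standard Gaussian vector in $\mathbb R^N$, independent of $G$. We claim that

$$|F(mt)-\mathbb EF(mg)|\le CNm^3\qquad(0\le m\le1).\tag{18}$$

Superscripts label replicas, and $\langle\cdot\rangle$ is the Gibbs average. Put $S_{kl}=y^k\cdot y^l/N$. Fix a site $i$, let $G_i$ be the $i$th column of $G$, and put $\omega^l=G_i\cdot y^l/\sqrt N$.

Differentiation in $\zeta_i$ sends $x_i^l$ to $-1$, sends $S_{kl}$ to $-(\omega^k+\omega^l)/N$, and sends the log-weight of replica $l$ to $\beta\omega^l$.

Let $P$ be a polynomial in the variables $x_i^k$ and $S_{kk'}$ of $n$ replicas. For $l\le n$, Gaussian integration by parts in $G_i$ gives

$$\mathbb E\langle\omega^lP\rangle=\mathbb E\Big\langle\alpha x_i^lP+\mathcal D_lP-\beta P\Big(\sum_{k\le n}x_i^kS_{lk}-nx_i^{n+1}S_{l,n+1}\Big)\Big\rangle.$$

Here $\mathcal D_l$ is the derivation that annihilates the $x_i^k$ and sends $S_{kk'}$ to $(x_i^kS_{lk'}+x_i^{k'}S_{lk})/N$.

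It follows that $\partial_{\zeta_i}\mathbb E\langle P\rangle$ is again the average of such a polynomial. Its coefficients stay bounded in $N$, and its degree in each of the two groups of variables rises by at most one. Start from $\partial_{\zeta_i}F=\beta\mathbb E\langle\omega^1\rangle$ and use $|S_{kl}|\le2(\|G\|^2/N)(1+|\zeta|^2/N)$. This yields

$$|\partial_{\zeta_i}^3F(\zeta)|\le C(1+|\zeta_i|)^3(1+|\zeta|^2/N)^3.$$

By gauge symmetry $F(mt)$ does not depend on $t$, so we may take $t$ uniformly random. Following Lindeberg's method, replace $t_i$ by $g_i$ one coordinate at a time. The first two moments agree, so by Taylor's formula each replacement costs at most $Cm^3$. This proves Eq. (18).

#### 3. An energy bound and a perturbation

Write $y_s=Gs/\sqrt N$, which is a standard Gaussian vector in $\mathbb R^M$. For $0<\eta<1$, the Chernoff and union bounds give

$$\mathbb P\big(\min_s|y_s|^2\le\eta M\big)\le2^N(\eta e^{1-\eta})^{M/2}.\tag{19}$$

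Let $\eta_0\in(0,1)$ solve $2\log2+\alpha(\log\eta+1-\eta)=0$. Equation (19) implies that $\mathbb E\min_s|y_s|^2/N\ge\alpha\eta_0-o(1)$. It also implies that each fixed moment of $N/\min_s|y_s|^2$ is bounded for large $N$.

Define

$$\kappa=1-\alpha\min\{\gamma,\,1-\eta_0\}.$$

The condition $T>\alpha-1$ means $\alpha\gamma<1$. The inequality $\alpha(1-\eta_0)<1$ is automatic for $\alpha\le1$. For $\alpha>1$, substituting $\eta=1-1/\alpha$ into the equation for $\eta_0$ shows that it is equivalent to $\alpha<\alpha_*$. The hypothesis of Theorem 4(a) therefore gives $\kappa>0$.

We use Talagrand's positivity principle in the form proved by Panchenko [19, Theorem 1]. On the unit sphere of $\mathbb R^M$ let

$$V(z)=v\sum_{p\ge1}2^{-p}r_p\,A_p\cdot z^{\otimes p},$$

where the $r_p$ are uniform on $[0,1]$, the $A_p$ are standard Gaussian tensors, and all are independent. For each $\epsilon>0$ there is a $v$, depending only on $\epsilon$, with the following property. If any fixed probability measure on the sphere is reweighted by $e^V$ and normalized, then two independent samples satisfy $z^1\cdot z^2\le-\epsilon$ with expected probability at most $\epsilon$.

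Take $V$ independent of $(G,g)$. The Sudakov-Fernique inequality bounds the expected injective norm of $A_p$ by $p\sqrt M$. Hence

$$\Lambda:=\sup_{|z|=1}\big(|V(z)|+|\nabla V(z)|\big)\quad\text{satisfies}\quad\mathbb E\Lambda\le Cv\sqrt N.$$

From now on $\zeta=ag$ with $a\in[0,1]$, so that $y=y_s-au$ with $u=Gg/\sqrt N$. The bracket refers to the log-weights

$$\mathcal L(s)=-\frac\beta2|y|^2+V(y_s/|y_s|).$$

Put $\Gamma(a)=N^{-1}\mathbb E\log\sum_se^{\mathcal L(s)}$ and $\xi=u\cdot y/N$. Then

$$\Gamma(a)=N^{-1}\mathbb EF(ag)+o(1),\qquad\Gamma'(a)=\beta\,\mathbb E\langle\xi\rangle.\tag{20}$$

We also use $R_{12}=s^1\cdot s^2/N$ and $Q_{kl}=x^k\cdot x^l/N$. The quantities $\xi$, $Q_{kl}$, and $S_{kl}$ are bounded, uniformly in the spins, by polynomials in $\|G\|/\sqrt N$ and $|g|/\sqrt N$. So are their derivatives in $a$. In what follows, $o(1)$ terms are uniform in $a$ and may depend on $\epsilon$. The constants $C$ and those in $O(a)$ do not depend on $\epsilon$.

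#### 4. Concentration of $\xi$

We apply the usual convexity argument [13,19]. The function

$$\psi(a)=\frac1N\log\sum_se^{\mathcal L(s)}+\frac{\beta a^2|u|^2}{2N}$$

is convex, with

$$\psi'=\beta\langle\xi\rangle+\beta a|u|^2/N,\qquad\psi''=\beta^2N\big\langle(\xi-\langle\xi\rangle)^2\big\rangle.$$

Since $\mathbb E|\psi'|\le C$ on $[-1,2]$, we get $\int_0^1\mathbb E\langle(\xi-\langle\xi\rangle)^2\rangle\,da\le C/N$.

Removing $V$ changes $\psi$ by at most $\Lambda/N$. The Poincaré inequality in $(G,g)$ then gives $\delta_N:=\sup_{a\in[-1,2]}\mathbb E|\psi-\mathbb E\psi|\to0$. Bounding derivatives by difference quotients of step $d\le1$,

$$\mathbb E|\psi'(a)-\mathbb E\psi'(a)|\le\mathbb E\psi'(a+d)-\mathbb E\psi'(a-d)+3\delta_N/d.$$

The integral of the right side over $[0,1]$ is at most $Cd+3\delta_N/d$. Take $d=\sqrt{\delta_N}$ and note that $|u|^2/N$ concentrates in $L^1$. Thus $\int_0^1\mathbb E\langle|\xi-\mathbb E\langle\xi\rangle|\rangle\,da\to0$. All moments of $\xi$ are bounded, so

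$$\int_0^1\mathbb E\big\langle(\xi-\mathbb E\langle\xi\rangle)^2\big\rangle\,da\to0.\tag{21}$$

#### 5. Three integrations by parts

Define

$$D=\beta\,\mathbb E\langle S_{11}-S_{12}\rangle,\qquad\chi=\mathbb E\langle Q_{11}-Q_{12}\rangle=\frac1N\sum_i\mathbb E\big(1-\langle s_i\rangle^2\big)\in[0,1].$$

We have $\partial_{g_i}\mathcal L=a\beta\,G_i\cdot y/\sqrt N$. Integration by parts in $g$ gives $\mathbb E\langle g\cdot s\rangle/N=aD$, that is,

$$\mathbb E\langle g\cdot x\rangle/N=a(D-1).\tag{22}$$

Next write $y=Gx/\sqrt N$ in $u\cdot y$ and in one factor of $y\cdot y$, and integrate by parts in $G$:

$$\mathbb E\langle\xi\rangle=\alpha\,\mathbb E\langle g\cdot x\rangle/N-\beta\,\mathbb E\langle Q_{11}\xi^1-Q_{12}\xi^2\rangle+o(1),\tag{23}$$

$$\mathbb E\langle S_{11}\rangle=\alpha\,\mathbb E\langle Q_{11}\rangle-\beta\,\mathbb E\langle Q_{11}S_{11}-Q_{12}S_{12}\rangle+o(1).\tag{24}$$

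The $o(1)$ terms come from $V$. The gradient of $V(y_s/|y_s|)$ in $G$ has Frobenius norm at most $\Lambda/|y_s|$. These terms are therefore bounded by

$$\frac2{N^{3/2}}\,\mathbb E\,\frac{\Lambda\,(|u|+\max_s|y|)\max_s|x|}{\min_s|y_s|}\le\frac{Cv}{\sqrt N},$$

where we used the independence of $\Lambda$ and Eq. (19).

Combining Eqs. (20)–(23),

$$\Gamma'(a)=-\frac{\alpha\beta}{1+\beta\chi}\,(1-D)\,a+\varrho_N(a),\qquad\int_0^1|\varrho_N|\,da\to0.\tag{25}$$

It remains to keep $D$ below $1$.

#### 6. Completion of the proof of part (a)

Let $\mathcal E=\mathbb E\langle S_{11}\rangle$. Replacing $Q_{11}$ by $1$ and $Q_{12}$ by $R_{12}$ in Eq. (24) gives

$$\beta\,\mathbb E\langle S_{11}-R_{12}S_{12}\rangle=\alpha-\mathcal E+O(a)+o(1).\tag{26}$$

Since $\langle R_{12}S_{12}\rangle=\|\langle sy^T\rangle\|_F^2/N^2\ge0$, Eq. (26) implies $\mathcal E\ge\alpha/(1+\beta)-Ca-o(1)$. Equation (19) implies $\mathcal E\ge\alpha\eta_0-Ca-o(1)$. Together,

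$$\alpha-\mathcal E\le1-\kappa+Ca+o(1).$$

Now condition on $(G,g)$ and apply the positivity principle to the law of $y_s/|y_s|$ under the Gibbs measure without $V$. By the Cauchy-Schwarz inequality, the negative part of $y_{s^1}\cdot y_{s^2}/N$ has mean at most $C\sqrt\epsilon$. Since $0\le1-R_{12}\le2$,

$$\mathbb E\langle(1-R_{12})S_{12}\rangle\ge-C(\sqrt\epsilon+a).$$

Therefore

$$D=\beta\,\mathbb E\langle S_{11}-R_{12}S_{12}\rangle-\beta\,\mathbb E\langle(1-R_{12})S_{12}\rangle\le1-\kappa+C(\sqrt\epsilon+a)+o(1).$$

Choose $\epsilon$ and $m_0$ so small that $D\le1-\kappa/2$ for all $a\le m_0$ and large $N$. Integrating Eq. (25) and using $\chi\le1$, we obtain

$$\Gamma(m)-\Gamma(0)\le-\tfrac14\alpha\gamma\kappa\,m^2+o(1)\qquad(0\le m\le m_0).$$

Decrease $m_0$ so that the cubic error in Eq. (18) is at most half of this quadratic term. Then Eq. (17) holds with $c=\alpha\gamma\kappa/8$. ∎

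#### 7. Proof of part (b)

For $m=m'=0$ we have $\theta=\gamma$ and $I=\log2-h(\rho)$. The second condition in Eq. (5) then says that Eq. (9), with $\gamma^2$ in place of $\gamma$, is negative at every $\rho\ne0$. This holds when $\gamma^2<\gamma_c$. The first condition holds because $\alpha\gamma_c\le1$ by Theorem 2.

So $\{0\}$ is admissible. By Lemma 2, Markov's inequality, and a union bound, $\max_{m\in U}|\log X_m|=O(\log N)$ with high probability. This proves the first assertion.

If $\alpha\ge3/2$ and $\gamma=1/\alpha$, then

$$\sup_{k\ge1}\alpha(2k-1)\gamma^{2k}=\sup_{k\ge1}(2k-1)\alpha^{1-2k}\le\frac89.$$

The supremum is continuous in $\gamma<1$, so it stays below $1$ on an open interval around $1/\alpha$. By Eq. (9), $\gamma^2<\gamma_c$ on that interval. For $\gamma>1/\alpha$ we also have $\Phi(m)>\Phi(0)$ for small $m\neq0$. Hence $Z_m$ is exponentially larger than $Z_{\rm par}$ at such $m$, and Eq. (12) fails. ∎
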